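\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the fibration theorem]{A short proof of the fibration theorem for collapsing Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C23}
\keywords{Alexandrov spaces, collapse, fibration, strainers, semiconcave functions}

\begin{abstract}
Let an Alexandrov space $M$ be Gromov--Hausdorff close to a lower-dimensional one $X$ whose points are uniformly strained.
Fujioka constructed an almost Lipschitz submersion $M\to X$ and proved that it is a locally trivial fibration if the spaces of directions of $M$ have enough volume.
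We give a short proof, for the same map, which needs no volume assumption and allows $M$ to have boundary.
It requires neither a modification of Perelman's Morse theory nor a smoothing of $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When Alexandrov spaces with a common lower curvature bound converge without loss of dimension to a compact space, they are eventually homeomorphic to it, by Perelman's stability theorem \cite{P1}.
When the dimension drops, one expects them to fiber over the limit, provided that its singularities are weak.
Yamaguchi proved this for Riemannian manifolds \cite{Y1}.
For Alexandrov spaces he constructed an almost Lipschitz submersion onto the limit, and conjectured that it is locally trivial \cite{Y2}.
Here $f:M\to X$ is called an \emph{$\eta$-almost Lipschitz submersion} if
\begin{equation}\label{eq:subm}
\left|\frac{|f(x)f(y)|}{|xy|}-\sin\inf_z\angle yxz\right|<\eta
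\end{equation}
for all distinct $x,y\in M$, where $z$ runs over $f^{-1}(f(x))\setminus\{x\}$.

Rong and Xu \cite{RX} obtained local triviality when the fibers are topological manifolds of the expected dimension, and Xu \cite{X} proved the homotopy lifting property.
Fujioka gave a more direct construction of an almost Lipschitz submersion \cite[\S4]{F}.
His main theorem \cite[1.2]{F} says that this map is locally trivial if all spaces of directions of $M$ have volume at least $\varepsilon$ and the constant $\delta$ below is small in terms of $\varepsilon$.
Recently Jiang and Yao \cite{JY} constructed a locally trivial almost Lipschitz submersion without the volume assumption, for $M$ without boundary.

We give a short proof of the following statement, which contains Fujioka's theorem.
The constant $C$ and the function $\varkappa$ depend only on $n$ and $\kappa$, and $\varkappa(\delta)\to0$ as $\delta\to0$.

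\begin{thm}\label{thm:main}
Let $1\le k<n$ and $0<\ell\le1$, and let $\delta>0$ be sufficiently small in terms of $n$ and $\kappa$.
Let $M$ and $X$ be Alexandrov spaces with curvature $\ge\kappa$, of dimensions $n$ and $k$.
Assume that each point of $X$ has a $(k,\delta)$-strainer of length $>\ell$, and that $g:M\to X$ is a $\mu$-approximation with $\mu<\ell\delta^3$.
Then there is a map $f:M\to X$, $C\mu$-close to $g$, which is a locally trivial fibration and a $\varkappa(\delta)$-almost Lipschitz submersion.
One can take for $f$ the map constructed in \cite[\S4]{F}.
\end{thm}

We describe the proof and compare it with the two earlier ones.
A strainer in $X$ gives a distance coordinate $\varphi$, which lifts to a map $\hat\varphi:M\to\R^k$.
The map $f$ is glued from the local maps $\varphi^{-1}\circ\hat\varphi$.
Perelman's fibration theorem does not apply to $\varphi\circ f$ directly, because the gluing destroys semiconcavity.

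Fujioka shows that $\varphi\circ f-\hat\varphi$ has a small Lipschitz constant, and then redevelops the geometric part of \cite{P1} for such perturbations.
This is where the volume assumption enters.
Jiang and Yao first treat a Riemannian base, for which $\varphi\circ f$ is a smooth function of distance functions.
They restore semiconcavity by adding sums of distance functions from almost opposite points, and apply the fibration theorem for tight maps on $M\times\R$.
For a general $X$ they produce a Riemannian manifold by a smoothing theorem, glue a map from $M$ to it, and construct bi-Lipschitz homeomorphisms between it and $X$.

We keep their two devices, the sums of opposite distance functions and the factor $\R$, but work on $X$ itself with a single gluing.
Write $\|u\|<\eta$ if $u$ is a difference of two semiconcave functions, \emph{each} with Lipschitz constant less than $\eta$.
The new observation is that changes of distance coordinates on $X$, although not smooth, are almost linear in this seminorm.
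It follows in a few lines that the glued map satisfies
\begin{equation}\label{eq:key}
\|\varphi\circ f-\hat\varphi\|<\varkappa(\delta),
\end{equation}
and this estimate is all that is needed to produce a tight map on $M\times\R$.
Besides basic facts on strainers and gradients, the only result we quote is the fibration theorem for tight maps (Theorem \ref{thm:tight}), which is also used in \cite{JY}.

\begin{rem}
The hypothesis on $\mu$ in \cite{F} is $\mu<c(\ell\delta^2)$ for a sufficiently small function $c$, and $\ell\le1$ is a standing convention there.
Our hypothesis follows from it with $c(a)=a^2/2$, whether $\mu$ bounds the Gromov--Hausdorff distance or the error of an approximation.
As in \cite[1.5]{F}, the map in question is the glued map.
We make no assertion about the particular map of \cite{Y2}.
\end{rem}

After fixing conventions in \S\ref{sec:note}, we collect the quoted results in \S\ref{sec:pre}.
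The seminorm is studied in \S\ref{sec:dc}.
In \S\ref{sec:con} we construct $f$ and prove \eqref{eq:key}, and in \S\ref{sec:fib} we deduce Theorem \ref{thm:main}.

\section{Notation and conventions}\label{sec:note}

Alexandrov spaces are complete and finite-dimensional.
They may be noncompact and may have boundary.
We write $\rho_a=|a\cdot|$ for the distance function from $a$, $\Sigma_x$ and $T_x$ for the space of directions and the tangent cone at $x$, and $a'_x\in\Sigma_x$ for the direction of any shortest path from $x$ to $a$.
The standard basis of $\R^k$ is $e_1,\dots,e_k$, and superscripts denote components.

The symbols $C$ and $\varkappa=\varkappa(\delta)$ have the same meaning as in \S\ref{sec:intro} and may change from line to line.
A quantity of norm at most $\varkappa$ is written $O(\varkappa)$.

A \emph{$\mu$-approximation} is a map, possibly discontinuous, which changes distances by less than $\mu$ and whose image meets every open $\mu$-ball.
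From now on $M$, $X$ and $g$ are as in Theorem \ref{thm:main}.
A \emph{lift} of $a\in X$ is a point $\hat a\in M$ with $|g(\hat a)a|<\mu$.
Thus
\begin{equation}\label{eq:lift}
|\rho_{\hat a}-\rho_a\circ g|<2\mu.
\end{equation}
We multiply both metrics by $(\ell\delta^2)^{-1}$ and keep the same notation.
Then $\mu<\delta$, the strainers have length $>\delta^{-2}$, and the lower curvature bound has absolute value at most $C\delta^4$.

\section{Preliminaries}\label{sec:pre}

\subsection{Semiconcave functions}

Our reference is \cite[\S1]{Pet}.
A locally Lipschitz function $u$ on an open subset of an Alexandrov space is \emph{$\lambda$-concave} if $u(\gamma(t))-\lambda t^2/2$ is concave for every unit-speed shortest path $\gamma$ in its domain.
It is \emph{semiconcave} if near each point it is $\lambda$-concave for some $\lambda$.
Equivalently, near each point there is $\Lambda\ge0$ such that
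\begin{equation}\label{eq:mid}
u(z)\ge\tfrac12(u(x)+u(y))-\Lambda|xy|^2
\end{equation}
whenever $z$ is a midpoint of $x$ and $y$.
If the space has boundary, these conditions are imposed on the pullback of $u$ to the double.
The function $\rho_a^2$ is semiconcave everywhere, and $\rho_a$ is semiconcave away from $a$.

A semiconcave function has a differential $d_xu:T_x\to\R$ and a gradient $\nabla_xu\in T_x$, characterized by
\begin{equation}\label{eq:grad}
d_xu(\xi)\le\langle\nabla_xu,\xi\rangle\quad(\xi\in T_x),\qquad d_xu(\nabla_xu)=|\nabla_xu|^2.
\end{equation}
The first variation formula gives
\begin{equation}\label{eq:var}
d_x\rho_a(\xi)\le-\langle a'_x,\xi\rangle\quad(\xi\in T_x).
\end{equation}

We use Perelman's fibration theorem (\cite{P2}, \cite{P3}) in the form given in \cite[\S8]{Pet}, where it is called the Morse lemma for tight maps.
See also \cite[\S6]{MY} concerning spaces with boundary.

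\begin{thm}\label{thm:tight}
Let $u_0,\dots,u_k$ be semiconcave functions on an open subset $\Omega$ of an Alexandrov space.
Suppose that
\begin{enumerate}
\item $\sup\{d_xu_i(\nabla_xu_j)\mid x\in\Omega,\ i\neq j\}<0$;
\item for each $x\in\Omega$ there is $\xi\in\Sigma_x$ with $d_xu_i(\xi)>0$ for all $i$;
\item $u=(u_0,\dots,u_k)$ is a proper map from $\Omega$ to an open set $\Delta\subset\R^{k+1}$.
\end{enumerate}
Then $u:\Omega\to\Delta$ is a locally trivial fibration.
\end{thm}

\subsection{Strainers}

A \emph{$(k,\delta)$-strainer} at $p$ consists of $k$ pairs $(a_l,b_l)$ such that the comparison angle at $p$ exceeds $\pi-\delta$ for the two points of a pair, and exceeds $\pi/2-\delta$ for two points from different pairs.
Its \emph{length} is the least distance from $p$ to these points.
The angle conditions persist when the points are moved toward $p$ along shortest paths.
Hence each $p\in X$ has a $(k,\delta)$-strainer whose points are all at distance $1/\delta$ from $p$.

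A \emph{chart centered at $p$} is such a strainer, together with lifts of its points and of $p$.
We put
\[\varphi=(\rho_{a_1},\dots,\rho_{a_k}):X\to\R^k,\qquad\hat\varphi=(\rho_{\hat a_1},\dots,\rho_{\hat a_k}):M\to\R^k,\]
and refer to the chart as $\varphi$.
The pairs $(a_l,b_l)$ form a $(k,\varkappa)$-strainer at every point of $B(p,100)$, and so do their lifts at every point of $B(\hat p,100)$.
The following facts are standard.

\begin{lem}\label{lem:str}
Let $\varphi$ be a chart centered at $p$.
\begin{enumerate}
\item On $B(p,100)$, the functions $\rho_{a_l}$ and $\rho_{b_l}$ are $C\delta$-concave, $\rho_{a_l}+\rho_{b_l}$ is $\varkappa$-Lipschitz, and
\begin{gather*}
\rho_{a_l}(y)-\rho_{a_l}(x)=(-\cos\angle a_lxy+O(\varkappa))|xy|,\\
d_x\varphi((a_l)'_x)=-e_l+O(\varkappa),\qquad d_x\varphi((b_l)'_x)=e_l+O(\varkappa).
\end{gather*}
The same holds for the lifts on $B(\hat p,100)$.
\item The map $\varphi$ takes $B(p,100)$ onto an open set containing $B(\varphi(p),50)$, and multiplies distances in $B(p,100)$ by $1+O(\varkappa)$.
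\item For $x\in B(\hat p,100)$, there is a $\varkappa$-approximation from $\Sigma_x$ to a spherical join $\mathbb S^{k-1}*\Sigma$, with $\Sigma$ possibly empty, which takes each $(\hat a_l)'_x$ to $e_l$.
\end{enumerate}
\end{lem}

Part (1) follows from \cite[5.6]{BGP}, triangle comparison and the law of cosines.
For (2), see \cite[9.4]{BGP}.
Part (3) follows by letting $\delta\to0$ and applying Gromov's compactness theorem and the splitting theorem to the tangent cones (see \cite[Chapter 10]{BBI}).
By $\varphi^{-1}$ we always mean the inverse of the restriction in (2).

\section{Differences of semiconcave functions}\label{sec:dc}

In this section we show that the estimate \eqref{eq:key} does not depend on the chart.

\begin{dfn}
Let $u$ be a function on an open subset $U$ of an Alexandrov space, for instance of $\R^m$.
Let $\|u\|_U\in[0,\infty]$ be the infimum of all $L$ such that $u=s-t$, where $s$ and $t$ are semiconcave and locally $L$-Lipschitz on $U$.
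For a map to a Euclidean space we take the sum over its components.
\end{dfn}

This is a seminorm on the functions for which it is finite, and it vanishes on constants.
If $\|u\|_U<L$, then $u$ is locally $2L$-Lipschitz.
The next two lemmas are quantitative versions of known facts: the composition theorem of Hartman \cite{H}, and Perelman's theorem that differences of semiconcave functions remain such in distance coordinates.
The arguments are those of \cite{P3}, with the Lipschitz constants recorded.

\begin{lem}\label{lem:chain}
Let $V\subset\R^m$ be open, where $m\le n$, and let $h:U\to V$ and $T:V\to\R$ have finite seminorms.
Then
\[\|T\circ h\|_U\le C\|T\|_V\|h\|_U.\]
In particular, if $|u|\le\alpha$ and $|v|\le\beta$ on $U$, with $\alpha,\beta>0$, then
\begin{equation}\label{eq:prod}
\|uv\|_U\le C(\beta\|u\|_U+\alpha\|v\|_U).
\end{equation}
\end{lem}

\begin{proof}
Write $h=s-t$, where the components of $s$ and $t$ are semiconcave and locally $K$-Lipschitz.
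It suffices to prove $\|T\circ h\|_U\le CLK$ when $T$ is semiconcave and locally $L$-Lipschitz.
The function
\[S(\sigma,\tau)=T(\sigma-\tau)+L\sum_i(\sigma^i+\tau^i)\]
is semiconcave on an open subset of $\R^{2m}$ and is locally nondecreasing in each variable.
By \eqref{eq:mid}, applied first to the components of $(s,t)$ and then to $S$, the composition $S(s,t)$ is semiconcave.
Thus $T\circ h=S(s,t)-L\sum_i(s^i+t^i)$ is a difference of semiconcave, locally $CLK$-Lipschitz functions.

For \eqref{eq:prod}, take $h=(u/\alpha,v/\beta)$ and let $T$ be multiplication on $(-2,2)^2$.
\end{proof}

\begin{lem}\label{lem:coord}
Let $\varphi$ be a chart centered at $p$, and let $u$ be a function on $B=B(p,10)$.
Then $\|u\circ\varphi^{-1}\|_{\varphi(B)}\le C\|u\|_B$.
\end{lem}

\begin{proof}
By homogeneity, it suffices to prove $\|s\circ\varphi^{-1}\|_{\varphi(B)}\le C$ when $s$ is semiconcave and locally $1/4$-Lipschitz.
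Put $w=\sum_l\rho_{b_l}$ and $W=(w+s)\circ\varphi^{-1}$.
By Lemma \ref{lem:str}(1),(2), the function $W(v)+\sum_lv^l$ is locally $1/2$-Lipschitz.
So $W$ is locally $C$-Lipschitz and locally decreasing in each variable.

We claim that $W$ is semiconcave.
Take $v_0,v_1$ near a given point of $\varphi(B)$, and put $\bar v=(v_0+v_1)/2$ and $r=|v_0-v_1|$.
Let $z$ be a midpoint of $\varphi^{-1}(v_0)$ and $\varphi^{-1}(v_1)$.
Since $\varphi^l$ and $w+s$ are semiconcave, there is a local constant $\Lambda$ such that
\[\varphi^l(z)\ge\bar v^l-\Lambda r^2\quad(1\le l\le k),\qquad W(\varphi(z))\ge\tfrac12(W(v_0)+W(v_1))-\Lambda r^2.\]
As $W$ is decreasing and Lipschitz, the first inequalities give $W(\bar v)\ge W(\varphi(z))-C\Lambda r^2$.
Together with the last one, this proves the claim.

The case $s=0$ shows that $w\circ\varphi^{-1}$ is also semiconcave and locally $C$-Lipschitz.
Since $s\circ\varphi^{-1}=W-w\circ\varphi^{-1}$, the lemma follows.
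\end{proof}

The next lemma says that two nearby charts are almost linearly related, by the same matrix in $X$ and in $M$.

\begin{lem}\label{lem:lin}
Let $\varphi$ and $\psi$ be charts centered at $p$ and $q$, where $|pq|\le10$.
Then there is an orthogonal matrix $A$ such that
\[\|\psi-A\varphi\|_{B(p,10)}<\varkappa,\qquad\|\hat\psi-A\hat\varphi\|_{B(\hat p,10)}<\varkappa.\]
\end{lem}

\begin{proof}
On the Euclidean ball $B(\varphi(p),20)$, the map $\psi\circ\varphi^{-1}$ multiplies distances by $1+O(\varkappa)$.
By the Arzel\`a--Ascoli theorem it is uniformly $\varkappa$-close to an isometry of $\R^k$.
Let $A=(A_{il})$ be the linear part of this isometry.
Then $\psi-A\varphi$ has oscillation less than $\varkappa$ on $B(p,12)$.
By \eqref{eq:lift}, the same is true of $\hat\psi-A\hat\varphi$ on $B(\hat p,11)$.
From here the proofs in $X$ and in $M$ are identical, and we give the one in $X$.

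Let $(a_l,b_l)$ be the strainer of $\varphi$, and write
\[(\psi-A\varphi)^i=\Bigl(\psi^i+\sum_l\bigl((1-A_{il})\rho_{a_l}+\rho_{b_l}\bigr)\Bigr)-\Bigl(\sum_l(\rho_{a_l}+\rho_{b_l})\Bigr).\]
Let $s$ be either of the two terms in large parentheses.
Since $|A_{il}|\le1$, it has the form $s=\sum_cw_c\rho_c$, where $c$ runs over points of the two strainers, $w_c\ge0$ and $\sum_cw_c\le C$.
By Lemma \ref{lem:str}(1) and the first paragraph, $s$ is $C\delta$-concave and has oscillation less than $\varkappa$ on $B(p,11)$.

Let $x\in B(p,10)$.
The $C\delta$-concavity along the initial unit segment of a shortest path from $x$ to $c$ gives $d_xs(c'_x)\ge-\varkappa$.
By \eqref{eq:grad} and \eqref{eq:var},
\[|\nabla_xs|^2=d_xs(\nabla_xs)\le-\sum_cw_c\langle c'_x,\nabla_xs\rangle\le-\sum_cw_c\,d_xs(c'_x)\le\varkappa.\]
Hence $s$ increases at rate at most $\varkappa$ along every shortest path in $B(p,10)$, and so it is locally $\varkappa$-Lipschitz there.
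\end{proof}

\begin{cor}\label{cor:change}
Let $\varphi$ and $\psi$ be as in Lemma \ref{lem:lin}.
For every open set $U\subset B(\hat p,10)$ and every map $h:U\to B(p,10)$,
\[\|\psi\circ h-\hat\psi\|_U\le C\|\varphi\circ h-\hat\varphi\|_U+\varkappa.\]
\end{cor}

\begin{proof}
We may assume that the right-hand side is finite.
By Lemmas \ref{lem:coord} and \ref{lem:lin}, the map $T=(\psi-A\varphi)\circ\varphi^{-1}$ has seminorm less than $\varkappa$ on $\varphi(B(p,10))$.
We have
\[\psi\circ h-\hat\psi=A(\varphi\circ h-\hat\varphi)+T\circ(\varphi\circ h)-(\hat\psi-A\hat\varphi).\]
Since $\|\hat\varphi\|_U\le k$, Lemma \ref{lem:chain} bounds the seminorm of the second term by $\varkappa\cdot(k+\|\varphi\circ h-\hat\varphi\|_U)$.
That of the third is less than $\varkappa$ by Lemma \ref{lem:lin}.
\end{proof}

\section{Construction of the global map}\label{sec:con}

We carry out the gluing of \cite[\S4]{F} and estimate it in the new seminorm.
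Let $p_1,p_2,\dots$ be a maximal $1/2$-discrete subset of $X$, and choose a chart $\varphi_j$ centered at each $p_j$.
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_j=\chi\circ\rho_{\hat p_j}$.
Since $\mu<\delta$, at each point of $M$ some $\chi_j$ equals $1$.
If $\chi_j$ is not identically zero on a ball $B(\hat p,3)$, then $|pp_j|<6$.
By Lemma \ref{lem:str}(2), there are at most $N=N(k)$ such indices $j$.

Starting from $f_0=g$, define $f_j(x)=f_{j-1}(x)$ if $\chi_j(x)=0$, and otherwise
\begin{equation}\label{eq:glue}
f_j(x)=\varphi_j^{-1}\bigl((1-\chi_j(x))\,\varphi_j(f_{j-1}(x))+\chi_j(x)\,\hat\varphi_j(x)\bigr).
\end{equation}
By \eqref{eq:lift} and Lemma \ref{lem:str}(2), this makes sense as long as $|f_{j-1}(x)g(x)|\le1$, and then
\[|f_j(x)g(x)|\le4|f_{j-1}(x)g(x)|+C\mu.\]
The value at each point changes at most $N$ times.
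So all $f_j$ are defined and $C\mu$-close to $g$, and we let $f(x)$ be the final value of $f_j(x)$.

If $\chi_j(x)=1$, then \eqref{eq:glue} does not involve $f_{j-1}(x)$.
Therefore \emph{$f$ does not change if $f_0$ is replaced by any other map $C\mu$-close to $g$}.
In \cite[\S4]{F}, the map $f_j$ is defined by the same formula, but only on $\bigcup_{i\le j}B(\hat p_i,1)$, where $f_0$ plays no role.
Thus $f$ is the map constructed there.

\begin{prop}\label{prop:key}
For every chart $\varphi$, centered at any $p\in X$, we have
\[\|\varphi\circ f-\hat\varphi\|_{B(\hat p,3)}<\varkappa.\]
In particular, $f$ is continuous.
\end{prop}

\begin{proof}
Put $U=B(\hat p,3)$.
We compute $f|_U$ by starting the recursion from $f_0=\varphi^{-1}\circ\hat\varphi$, which is $C\mu$-close to $g$ on $U$.
Set $E_j=\|\varphi\circ f_j-\hat\varphi\|_U$, so that $E_0=0$.

Let $j$ be one of the at most $N$ indices for which $\chi_j|_U\not\equiv0$.
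On all of $U$ we have
\[\varphi_j\circ f_j-\hat\varphi_j=(1-\chi_j)(\varphi_j\circ f_{j-1}-\hat\varphi_j).\]
The last factor is bounded pointwise by $C\mu\le C\delta$.
Moreover $\|1-\chi_j\|_U\le C$ by Lemma \ref{lem:chain}, since $\chi_j$ is a fixed smooth function of $\rho_{\hat p_j}^2$.
Hence \eqref{eq:prod} gives
\[\|\varphi_j\circ f_j-\hat\varphi_j\|_U\le C\|\varphi_j\circ f_{j-1}-\hat\varphi_j\|_U+C\delta.\]
Since $|pp_j|<6$, the set $U$ lies in $B(\hat p_j,10)$, and its images under $f_{j-1}$ and $f_j$ lie in $B(p,4)\subset B(p_j,10)$.
We may therefore use Corollary \ref{cor:change} to pass from $\varphi$ to $\varphi_j$ and back, which gives $E_j\le CE_{j-1}+\varkappa$.
For all other indices $E_j=E_{j-1}$, and the proposition follows.
\end{proof}

\section{Proof of the fibration theorem}\label{sec:fib}

Let $\varphi$ be a chart centered at a point $p\in X$, with strainer $(a_l,b_l)$.
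Put $U=B(\hat p,3)$ and $F=\varphi\circ f|_U$.
For $x\in U$, write $\alpha_l=(\hat a_l)'_x$ and $\beta_l=(\hat b_l)'_x$.
By Proposition \ref{prop:key} and Lemma \ref{lem:str}(1),
\begin{equation}\label{eq:dF}
d_xF(\alpha_l)=-e_l+O(\varkappa),\qquad d_xF(\beta_l)=e_l+O(\varkappa).
\end{equation}

\subsection{Local triviality}

Choose unit vectors $v_0,\dots,v_k\in\R^k$ with $\langle v_i,v_j\rangle=-1/k$ for $i\ne j$.
Let $v_{il}^+$ and $v_{il}^-$ be the positive and negative parts of $v_i^l$, and put
\[D_i=\sum_l(v_{il}^+\rho_{\hat a_l}+v_{il}^-\rho_{\hat b_l}).\]
Then
\[\langle v_i,F\rangle-D_i=\langle v_i,F-\hat\varphi\rangle-\sum_lv_{il}^-(\rho_{\hat a_l}+\rho_{\hat b_l}).\]
By Proposition \ref{prop:key} and Lemma \ref{lem:str}(1), this equals $s_i-t_i$ for some semiconcave, locally $\varkappa$-Lipschitz functions $s_i$ and $t_i$ on $U$.
Put $Q=t_0+\dots+t_k$ and
\[u_i=\langle v_i,F\rangle+Q=D_i+s_i+\sum_{j\ne i}t_j.\]
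The second expression shows that $u_i$ is semiconcave and that $u_i-D_i$ is locally $\varkappa$-Lipschitz.
In particular $|\nabla u_i|\le C$.
For $x\in U$ and $i\ne j$, we use \eqref{eq:var}, \eqref{eq:grad} and \eqref{eq:dF} in turn to obtain
\begin{align*}
d_xu_i(\nabla_xu_j)
&\le-\sum_l\bigl(v_{il}^+\langle\alpha_l,\nabla_xu_j\rangle+v_{il}^-\langle\beta_l,\nabla_xu_j\rangle\bigr)+\varkappa\\
&\le-\sum_l\bigl(v_{il}^+\,d_xu_j(\alpha_l)+v_{il}^-\,d_xu_j(\beta_l)\bigr)+\varkappa\\
&\le\langle v_i,v_j\rangle+\varkappa=-\frac1k+\varkappa.
\end{align*}

We remove the common term $Q$ by adding a variable, as in \cite[2.4]{JY}.
Put $B=B(\varphi(p),1)\subset\R^k$ and $\Omega=f^{-1}(\varphi^{-1}(B))$.
Since $f$ is continuous and $C\mu$-close to $g$, the set $\Omega$ is an open subset of $U$ and $F:\Omega\to B$ is proper.
On the open subset $\Omega\times\R$ of the Alexandrov space $M\times\R$, consider the semiconcave functions
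\[\tilde u_i(x,t)=u_i(x)+\frac t{2k}\qquad(0\le i\le k).\]
Their gradients are $(\nabla u_i,1/(2k))$, so for $i\ne j$
\[d\tilde u_i(\nabla\tilde u_j)\le-\frac1k+\frac1{4k^2}+\varkappa<-\frac1{2k}.\]
All of them have positive derivative in the direction of increasing $t$.
This verifies conditions (1) and (2) of Theorem \ref{thm:tight}.

Next, $\tilde u=(\tilde u_0,\dots,\tilde u_k)$ factors as
\[\Omega\times\R\xrightarrow{\ H\ }\Omega\times\R\xrightarrow{\ F\times\mathrm{id}\ }B\times\R\xrightarrow{\ L\ }L(B\times\R),\]
where $H(x,t)=(x,Q(x)+t/(2k))$ is a homeomorphism and $L(v,t)=(\langle v_i,v\rangle+t)_{i=0}^k$ is a linear automorphism of $\R^{k+1}$.
Hence condition (3) holds with $\Delta=L(B\times\R)$.
By Theorem \ref{thm:tight}, $\tilde u$ is a locally trivial fibration, and therefore so is $F\times\mathrm{id}$.
Restricting it over $B\times\{0\}$, we see that $F:\Omega\to B$ is locally trivial.
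As $p$ was arbitrary, $f$ is a locally trivial fibration.
It is surjective because $X$ is connected.

\subsection{The almost Lipschitz submersion property}

This property of $f$ is known \cite[\S6.1]{F}.
For completeness we prove it, following the argument given there.

Fix $x\in M$, and take the chart above with $p=g(x)$ and $\hat p=x$.
For $\xi\in\Sigma_x$ put $h(\xi)=(\sum_l\cos^2\angle(\alpha_l,\xi))^{1/2}$.
By Proposition \ref{prop:key} and Lemma \ref{lem:str}(1),(2),
\begin{equation}\label{eq:ratio}
\frac{|f(x)f(y)|}{|xy|}=h(y'_x)+O(\varkappa)
\end{equation}
whenever $0<|xy|\le1$.
If $|xy|\ge1$, the left-hand side is $1+O(\varkappa)$, because $f$ is $C\mu$-close to $g$.
Comparing $y$ with the point at distance $1$ from $x$ on the shortest path $xy$, we see that \eqref{eq:ratio} holds for all $y\ne x$.

Let $\theta:\Sigma_x\to\mathbb S^{k-1}*\Sigma$ be the approximation of Lemma \ref{lem:str}(3), and let $V\subset\Sigma_x$ consist of the directions $z'_x$ with $z\in f^{-1}(f(x))\setminus\{x\}$.
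Since $f$ is locally trivial and $n>k$, the fiber is not a single point, so $V\ne\emptyset$.
By \eqref{eq:ratio}, $h<\varkappa$ on $V$.
Thus $\Sigma\ne\emptyset$, since otherwise $h=1+O(\varkappa)$ everywhere.
The definition of the join now gives
\begin{equation}\label{eq:join}
h(\xi)=\sin|\theta(\xi)\Sigma|+O(\varkappa),\qquad 0\le|\theta(\xi)\Sigma|\le\pi/2.
\end{equation}
In particular, $\theta(V)$ lies in the $\varkappa$-neighborhood of $\Sigma$.

Conversely, given a point of $\Sigma$, choose a shortest path from $x$ whose direction is mapped by $\theta$ within $\varkappa$ of that point.
Let $y\neq x$ be a point on this path close to $x$, so that $|F(y)-F(x)|\le\varkappa|xy|$ by \eqref{eq:ratio} and \eqref{eq:join}.
Let $z$ be a minimum point on $\bar B(x,1)$ of the function
\[\sum_l|F^l(\cdot)-F^l(x)|+\tfrac12\rho_y.\]
Comparison with the value at $y$ gives $|yz|\le\varkappa|xy|$.
In particular, $z\ne x$ and $z\in B(x,1)$.
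If $F^l(z)\ne F^l(x)$ for some $l$, then moving from $z$ toward $\hat a_l$ or $\hat b_l$ would decrease the function, by \eqref{eq:dF} at $z$.
Hence $f(z)=f(x)$.
Moreover, the comparison angle $\tilde\angle yxz$ is less than $\varkappa$.
By the convergence of the rescalings of $M$ at $x$ to $T_x$ \cite[7.8.1]{BGP}, we also have $\angle yxz<\varkappa$ when $y$ is close enough to $x$.

Thus the Hausdorff distance between $\theta(V)$ and $\Sigma$ is less than $\varkappa$.
By \eqref{eq:ratio} and \eqref{eq:join}, for every $y\ne x$,
\[\frac{|f(x)f(y)|}{|xy|}=\sin\angle(y'_x,V)+O(\varkappa).\]
This is \eqref{eq:subm} with $\eta=\varkappa(\delta)$, and Theorem \ref{thm:main} is proved.\qed

\end{document}
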